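# Small Morrey data for the Landau–Lifshitz–Gilbert equation: a proof by energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Lai and Wang proved that the Landau–Lifshitz–Gilbert equation on $\mathbb R^n$, $n\ge2$, is globally well posed when the initial gradient is small in the Morrey space $M^{2,2}$. We give a short proof of their full theorem. Existence follows from two weighted energy estimates and a continuity argument. Uniqueness follows from one interpolation inequality and Hardy's inequality. No moving frame, gauge, semigroup estimate or $\varepsilon$-regularity theorem is used.

## 1. Introduction

Fix $n\ge2$, $\lambda>0$ and $m_\infty\in\mathbb S^2$. The Landau–Lifshitz–Gilbert equation for $m:\mathbb R^n\times[0,\infty)\to\mathbb S^2$ is
$$\partial_tm=-m\times\Delta m-\lambda\, m\times(m\times\Delta m).$$
Since $|m|=1$, it can be written, with summation over repeated indices, as
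$$\partial_tm=\partial_i\big(A(m)\partial_im\big)+\lambda|\nabla m|^2m,\qquad A(p)\xi:=\lambda\xi-p\times\xi. \tag{1}$$
Put
$$\|f\|_M^2:=\sup_{x\in\mathbb R^n,\ r>0}r^{2-n}\int_{B_r(x)}|f|^2,\qquad E(m):=\frac12\int|\nabla m|^2,\qquad \alpha:=\frac{\lambda}{1+\lambda^2}.$$
Thus $\|\cdot\|_M$ is the norm of $M^{2,2}(\mathbb R^n)$. All constants may depend on $n$ and $\lambda$. Any other dependence is shown by a subscript.

**Theorem** (Lin–Lai–Wang [6]). *There are positive constants $\varepsilon_0,c_0,c_1,c_2,\dots$ with the following property. Let $m_0:\mathbb R^n\to\mathbb S^2$ satisfy $m_0-m_\infty\in L^2$ and $\|\nabla m_0\|_M\le\varepsilon_0$.*

**(i)** *Equation (1) has a solution $m\in C^\infty(\mathbb R^n\times(0,\infty);\mathbb S^2)$ such that $m(t)\to m_0$ in $H^1_{\rm loc}$ as $t\downarrow0$, and*
$$\sup_{t\ge0}\|\nabla m(t)\|_M\le c_0\|\nabla m_0\|_M,\qquad \sup_{t>0}t^{k/2}\|\nabla^km(t)\|_\infty\le c_k\|\nabla m_0\|_M\quad(k\ge1). \tag{2}$$

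**(ii)** *If also $\nabla m_0\in L^2$, then $m-m_\infty\in C([0,\infty);H^1)$, $\partial_tm\in L^2(\mathbb R^n\times(0,\infty))$, and*
$$E(m(t))+\alpha\int_0^t\!\!\int|\partial_tm|^2\le E(m_0)\qquad(t>0). \tag{3}$$
*Moreover, $m$ is the only $\mathbb S^2$-valued distributional solution $u$ of (1) with $u(0)=m_0$ that satisfies*
$$\begin{gathered}u-m_\infty\in H^1(\mathbb R^n\times(0,T))\ \text{ for all }T<\infty,\qquad \nabla^2u\in L^2_{\rm loc}(\mathbb R^n\times(0,\infty)),\\ \|\nabla u(t)\|_M\le c_0\varepsilon_0\ \text{ for a.e. }t>0.\end{gathered} \tag{4}$$

The main theorem of [6] says that $m$ is "unique in its own class". That class is specified in Lemma 5.3 of the arXiv version, and it is contained in the class (4).

### Previous results

Melcher [7] proved global well-posedness for $n\ge3$ when $\|\nabla m_0\|_{L^n}$ is small. He used a moving frame in the Coulomb gauge to turn (1) into a nonlocal complex Ginzburg–Landau system.

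Lin, Lai and Wang [6] extended this method to $M^{2,2}$. Besides the frame and the gauge, their proof uses:

- six lemmas on the semigroup $e^{(\lambda-i)t\Delta}$ in Morrey spaces;
- Riesz potential bounds for the connection;
- nine nonlinear Duhamel estimates;
- an $\varepsilon$-regularity theorem, obtained by blow-up and higher regularity theory, which enters both existence and uniqueness.

Zhang and Wang [12] follow the same route for the equation with spin torque.

Gutiérrez and de Laire [3, Theorem 1.1] treat data with small BMO seminorm, by stereographic projection and a Koch–Tataru fixed point argument. Their data may be rougher, but must stay away from some point of $\mathbb S^2$, and their smallness threshold depends on that distance.

Their result therefore does not contain the Theorem. To see this, let $\Gamma:[0,\infty)\to\mathbb S^2$ be a 1-Lipschitz curve with dense image and $\Gamma(0)=m_\infty$. Let $f(x)=\log\log(1/|x|)$ for $|x|<1/e$, and $f=0$ elsewhere. Then $m_0=\Gamma(\delta f)$ satisfies $\|\nabla m_0\|_M\le C\|\nabla m_0\|_{L^n}\le C\delta$, but its essential range is all of $\mathbb S^2$.

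### What is new

The contribution of this paper is the proof, which works directly with (1). It rests on two observations.

1. **The Morrey norm need not be propagated at all scales at once.** At scales $r\gtrsim\sqrt t$, the local energy inequality propagates it, with no smallness assumption. Smaller scales are controlled by $\mu(t)=\sqrt t\,\|\nabla m(t)\|_\infty$. As long as $\mu\le1$, ordinary $H^k$ estimates bound $\mu^2$ by the normalized energy at scale $\sqrt t$. That energy is small, so $\mu$ never reaches $1$.

2. **A competing solution need not be shown to be smooth.** The difference of the two solutions can be estimated directly in $H^1_tL^2_x\cap L^2_tH^2_x$.

The individual tools are classical. The local energy inequality, and the absorption of $\int|\nabla u|^4$ into $\int|\Delta u|^2$, go back to Struwe's work on surfaces [11]; see [2] for equation (1). Lemma 2 is a weighted form of the usual higher energy estimate, as in [7, Lemma 1]. The approximation of the data is due to Schoen and Uhlenbeck [10] and is also used in [6, 7]. Lemma 4 uses Hedberg's device [4]. The idea of offsetting a small coefficient $\varepsilon/t$ by the vanishing of a difference at $t=0$ appears in [5, 6].

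### Quoted facts

Call an $\mathbb S^2$-valued solution of (1) *regular* on a time interval $I$ if $m-m_\infty\in C^1(I;H^k)$ for every $k$. The only result about (1) that we quote is local existence for smooth data, which is also the starting point of [6].

**(L)** [7, Proposition 1 and the remark after it] If $m_0$ is $\mathbb S^2$-valued and $m_0-m_\infty\in H^k$ for all $k$, there is a regular solution with $m(0)=m_0$ on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|\nabla m(t)\|_\infty$ is unbounded as $t\uparrow T_*$.

We also use the inequalities of Sobolev, Poincaré and Hardy, the $L^2$ bound for the Hardy–Littlewood maximal function, and the following two textbook facts.

**(GN)** (Gagliardo–Nirenberg [9]) On a unit cube $Q$, for integers $0\le a\le b$ with $b\ge1$,
$$\|\nabla^av\|_{L^{2b/a}(Q)}\le C_b\|v\|_{L^\infty(Q)}^{1-a/b}\|v\|_{H^b(Q)}^{a/b}.$$

**(T)** (See [1, §5.9].) If $z\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, then $z\in C([0,T];H^1)$ and
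$$E(z(T))-E(z(0))=-\int_0^T\!\!\int\partial_tz\cdot\Delta z.$$

## 2. Two energy estimates

The matrix $A(p)$ satisfies $A(p)\xi\cdot\xi=\lambda|\xi|^2$. The tension field $\tau=\Delta m+|\nabla m|^2m$ is orthogonal to $m$, and (1) says that $\partial_tm=\lambda\tau-m\times\tau$. Hence
$$\partial_tm=A(m)\Delta m+\lambda|\nabla m|^2m,\qquad |\partial_tm|^2=(1+\lambda^2)|\tau|^2,\qquad \partial_tm\cdot\Delta m=\alpha|\partial_tm|^2. \tag{5}$$

We use the weights $\rho_{x,r}(y)=e^{-|y-x|/r}$. They satisfy $|\nabla\rho_{x,r}|\le\rho_{x,r}/r$, and
$$\int\rho_{x,r}|f|^2=\int_0^\infty e^{-s}\int_{B_{sr}(x)}|f|^2\,dy\,ds\le(n-2)!\;r^{n-2}\|f\|_M^2. \tag{6}$$

**Lemma 1.** *If $m$ is regular on $[0,t]$ and $\rho=\rho_{x,r}$, then*
$$\int\rho|\nabla m(t)|^2+\alpha\int_0^t\!\!\int\rho|\partial_tm|^2\le e^{t/(\alpha r^2)}\int\rho|\nabla m(0)|^2.$$
*Also, (3) holds with equality.*

*Proof.* Integration by parts, (5) and Young's inequality give
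$$\frac d{dt}\int\rho|\nabla m|^2+2\alpha\int\rho|\partial_tm|^2=-2\int\partial_i\rho\;\partial_im\cdot\partial_tm\le\alpha\int\rho|\partial_tm|^2+\frac1{\alpha r^2}\int\rho|\nabla m|^2.$$
The first claim follows from Gronwall's inequality. The same identity with $\rho\equiv1$ gives the second. ∎

**Lemma 2.** *If $m$ is regular on $[0,1]$ and $|\nabla m|\le1$ on $\mathbb R^n\times[0,1]$, then for every $k\ge1$,*
$$|\nabla^km(0,1)|^2\le C_k\int_0^1\!\!\int e^{-|y|}\,|\nabla m(y,t)|^2\,dy\,dt.$$

*Proof.* Put $\rho=e^{-|y|}$, $v=\nabla m$ and
$$e_k(t)=\sum_{1\le|\gamma|\le k}\int\rho\,|\partial^\gamma m(t)|^2.$$
Fix a spatial multi-index $\gamma$ with $1\le|\gamma|\le k$, and write $\partial^\gamma=\partial_j\partial^\beta$. By (1), the function $z=\partial^\gamma m$ solves
$$\partial_tz=\partial_i\big(A(m)\partial_iz+F_i\big), \tag{7}$$
where
$$F_i=m\times\partial_iz-\partial^\gamma(m\times\partial_im)+\lambda\delta_{ij}\,\partial^\beta(|v|^2m).$$

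We estimate $F$ by Moser's product argument [8]. In the Leibniz expansion the term $m\times\partial_iz$ cancels. Since $|m|=1$, it follows that $|F|$ is at most $C_k$ times a finite sum of products
$$P=|\nabla^{a_1}v|\cdots|\nabla^{a_l}v|,\qquad l\in\{2,3\},\qquad b:=a_1+\dots+a_l\le k-1.$$
On every unit cube $Q$ we have $\|P\|_{L^2(Q)}\le C_k\|v\|_{H^b(Q)}$. For $b=0$ this follows from $|v|\le1$. For $b\ge1$ it follows from Hölder's inequality with exponents $2b/a_1,\dots,2b/a_l$, together with (GN) and $|v|\le1$. On a unit cube, $\rho$ varies by at most the factor $e^{\sqrt n}$. Summing over a tiling of $\mathbb R^n$ therefore gives
$$\int\rho|F|^2\le C_ke_k.$$

Now test (7) with $\rho z$. Since $|\nabla\rho|\le\rho$,
$$\frac12\frac d{dt}\int\rho|z|^2+\lambda\int\rho|\nabla z|^2\le C\int\rho\,\big(|\nabla z||F|+|\nabla z||z|+|z||F|\big).$$
Apply Young's inequality, sum over $\gamma$, and add $\lambda e_1$ to both sides. This gives
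$$e_k'+\lambda e_{k+1}\le C_ke_k.$$
Multiply by $t^k$ and integrate over $[0,1]$. With $I_k=\int_0^1t^{k-1}e_k\,dt$, we obtain
$$e_k(1)+\lambda I_{k+1}\le(C_k+k)I_k.$$
By induction, $e_k(1)\le C_kI_1$ for all $k$. Finally, Sobolev's inequality on the unit ball gives $|\nabla^km(0,1)|^2\le C_ke_{k+n}(1)$. ∎

## 3. Existence

**Proposition 3.** *There is $\varepsilon_1>0$ with the following property. If $m_0$ is as in (L) and $\varepsilon:=\|\nabla m_0\|_M\le\varepsilon_1$, then $T_*=\infty$, and for all $t>0$ and $k\ge1$,*
$$\|\nabla m(t)\|_M\le C\varepsilon,\qquad t^{k/2}\|\nabla^km(t)\|_\infty\le C_k\varepsilon.$$

*Proof.* The function $\mu(t)=\sqrt t\,\|\nabla m(t)\|_\infty$ is continuous on $[0,T_*)$, and $\mu(0)=0$. Suppose that $0<t<T_*$ and that $\mu\le1$ on $[0,t]$. Fix $x\in\mathbb R^n$, put $r=\sqrt{t/2}$, and define
$$\tilde m(y,s)=m\big(x+ry,\ r^2(1+s)\big),\qquad 0\le s\le1.$$
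This is a regular solution with $|\nabla\tilde m|\le1$. By Lemma 1 and (6),
$$\int e^{-|y|}|\nabla\tilde m(y,s)|^2\,dy=r^{2-n}\int\rho_{x,r}\,\big|\nabla m\big(r^2(1+s)\big)\big|^2\le(n-2)!\,e^{2/\alpha}\varepsilon^2.$$
Apply Lemma 2 to $\tilde m$. Since $x$ is arbitrary, we obtain
$$t^{k/2}\|\nabla^km(t)\|_\infty\le C_k\varepsilon\qquad(k\ge1). \tag{8}$$

Choose $\varepsilon_1=1/(2C_1)$. Then (8) gives $\mu(t)\le\frac12$, so there is no first time at which $\mu=1$. Hence $\mu<1$ on $[0,T_*)$, and (L) gives $T_*=\infty$. Thus (8) holds for all $t>0$.

It remains to show that $r^{2-n}\int_{B_r(x)}|\nabla m(t)|^2\le C\varepsilon^2$ for all $x$ and $r$. For $r\le\sqrt t$, this follows from (8) with $k=1$. For $r\ge\sqrt t$, it follows from Lemma 1 and (6), because $\rho_{x,r}\ge1/e$ on $B_r(x)$. ∎

### Proof of part (i)

*Approximation of the data.* Let $\varepsilon=\|\nabla m_0\|_M\le\varepsilon_0$. Let $g_\delta=\phi_\delta*m_0$, where $\phi_\delta\ge0$ is a standard mollifier supported in $B_\delta$. Write $(f)_B$ for the mean of $f$ over $B$. For $B=B_\delta(x)$, Poincaré's inequality gives
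$$1-|g_\delta(x)|\le\big(|m_0-g_\delta(x)|\big)_B\le C\big(|m_0-(m_0)_B|\big)_B\le C\delta\,(|\nabla m_0|)_B\le C\varepsilon.$$
So $\frac12\le|g_\delta|\le1$ if $\varepsilon_0$ is small. Put $m_0^\delta=\Pi(g_\delta)$, where $\Pi(p)=p/|p|$.

The function $g_\delta-m_\infty=\phi_\delta*(m_0-m_\infty)$ and all its derivatives lie in $L^2\cap L^\infty$. Hence $m_0^\delta-m_\infty\in H^k$ for all $k$. Also $|\nabla m_0^\delta|\le2|\phi_\delta*\nabla m_0|$, so Minkowski's inequality gives $\|\nabla m_0^\delta\|_M\le2\varepsilon$.

Since $D\Pi(m_0)\nabla m_0=\nabla m_0$, we have
$$\nabla m_0^\delta-\nabla m_0=D\Pi(g_\delta)(\nabla g_\delta-\nabla m_0)+\big(D\Pi(g_\delta)-D\Pi(m_0)\big)\nabla m_0.$$
As $\delta\to0$, $g_\delta\to m_0$ almost everywhere and in $H^1_{\rm loc}$. By dominated convergence, $\nabla m_0^\delta\to\nabla m_0$ in $L^2_{\rm loc}$. If $\nabla m_0\in L^2$, the same argument gives convergence in $L^2$. In every case the convergence holds in $L^2(\rho\,dy)$, where $\rho=e^{-|y|}$, by dominated convergence in the $s$-integral in (6).

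*Passage to the limit.* Assume $2\varepsilon_0\le\varepsilon_1$. Proposition 3 gives global regular solutions $m^\delta$ with data $m^\delta_0$. By (8) and the equation, each space-time derivative of $m^\delta$ is bounded on $\{t\ge t_0\}$, uniformly in $\delta$, for every $t_0>0$. Along a sequence $\delta\to0$, the $m^\delta$ therefore converge in $C^\infty_{\rm loc}(\mathbb R^n\times(0,\infty))$ to an $\mathbb S^2$-valued solution $m$. Set $m(0)=m_0$.

The bounds of Proposition 3 pass to the limit and give (2). The constants $c_0,c_1,\dots$ do not depend on $\varepsilon_0$, so we remain free to decrease $\varepsilon_0$.

*The initial value.* For $t\le1$, the Cauchy–Schwarz inequality, Lemma 1 and (6) give
$$\int\rho|m^\delta(t)-m_0^\delta|^2\le t\int_0^t\!\!\int\rho|\partial_tm^\delta|^2\le Ct.$$
Apply Fatou's lemma here and in Lemma 1 to get
$$\int\rho|m(t)-m_0|^2\le Ct,\qquad \int\rho|\nabla m(t)|^2\le e^{t/\alpha}\int\rho|\nabla m_0|^2.$$
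These bounds show that $\nabla m(t)\rightharpoonup\nabla m_0$ weakly in $L^2(\rho\,dy)$ as $t\downarrow0$. They also show that the upper limit of the norms is at most the norm of the limit, so the convergence is strong. Hence $m(t)\to m_0$ in $H^1_{\rm loc}$. ∎

## 4. Finite energy and uniqueness

**Lemma 4.** *Let $z\in H^1(\mathbb R^n;\mathbb R^3)\cap H^2_{\rm loc}$ satisfy $\|\nabla z\|_M\le K$, and let $0\le\chi\in C_c^\infty(\mathbb R^n)$. Then*
$$\big\|\chi|\nabla z|^2\big\|_2\le CK\big(\|\chi\Delta z\|_2+\|\nabla\chi\|_\infty\|\nabla z\|_2\big).$$

*Proof.* Put $f=\nabla z$, $V=\chi f$ and $L=\|\nabla\chi\|_\infty$. Write $h^*$ for the Hardy–Littlewood maximal function of $|h|$.

Let $x$ be a Lebesgue point of $V$ with $f(x)\ne0$, and let $r>0$. Summing Poincaré's inequality over the balls $B_{2^{-j}r}(x)$, $j\ge0$, gives
$$|V(x)-(V)_{B_r(x)}|\le Cr\,(\nabla V)^*(x).$$
On $B_r(x)$ we have $\chi\le\chi(x)+Lr$. By Cauchy–Schwarz, $(|f|)_{B_r(x)}\le\kappa K/r$, where $\kappa=|B_1|^{-1/2}$. Therefore
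$$\chi(x)|f(x)|\le\chi(x)\frac{\kappa K}{r}+Lr\,f^*(x)+Cr\,(\nabla V)^*(x).$$
Choose $r=2\kappa K/|f(x)|$ and absorb the first term on the right. This gives
$$\chi|f|^2\le CK\big((\nabla V)^*+Lf^*\big)\quad\text{a.e.}$$
By the maximal theorem, $\|\chi|f|^2\|_2\le CK(\|\nabla V\|_2+L\|f\|_2)$. Finally, since $V_i=\chi\partial_iz$, Plancherel's theorem gives
$$\|\nabla V\|_2^2=\|\partial_iV_i\|_2^2+\sum_{i<j}\|\partial_iV_j-\partial_jV_i\|_2^2\le2\|\chi\Delta z\|_2^2+CL^2\|f\|_2^2.\qquad∎$$

We apply the lemma with $\chi=\chi_1(\cdot/R)$ and $R\to\infty$. Here $\chi_1\in C_c^\infty$ satisfies $0\le\chi_1\le1$ and equals $1$ near the origin.

### Proof of part (ii)

*Step 1: the energy inequality.* Let $\nabla m_0\in L^2$. Then $E(m_0^\delta)\to E(m_0)$, so Lemma 1 and Fatou's lemma give (3). In particular, $\partial_tm\in L^2(\mathbb R^n\times(0,\infty))$ and $m(t)-m_0=\int_0^t\partial_tm$ in $L^2$. Together with (2) and (3), this shows that $m$ satisfies (4).

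*Step 2: a global $H^2$ bound.* Let $u$ be any solution satisfying (4). Since $\nabla^2u\in L^2_{\rm loc}$, the product rule applies and (5) holds for $u$ almost everywhere. Thus $|\Delta u|\le|\partial_tu|+|\nabla u|^2$. At almost every time, Lemma 4 with $z=u(t)-m_\infty$ gives
$$\|\chi\Delta u\|_2\le\|\partial_tu\|_2+C\varepsilon_0\big(\|\chi\Delta u\|_2+R^{-1}\|\nabla u\|_2\big),$$
and all terms are finite. Take $\varepsilon_0$ so small that $C\varepsilon_0\le\frac12$, absorb, and let $R\to\infty$. We obtain $\|\Delta u(t)\|_2\le2\|\partial_tu(t)\|_2$. Hence
$$u-m_\infty\in H^1(0,T;L^2)\cap L^2(0,T;H^2)\qquad\text{for all }T<\infty. \tag{9}$$
This applies in particular to $u=m$, so (T) gives $m-m_\infty\in C([0,\infty);H^1)$.

*Step 3: uniqueness.* Suppose in addition that $u(0)=m_0$, and put $w=u-m$. Fix $T<\infty$, and let $\|\cdot\|$ denote the norm of $L^2(\mathbb R^n\times(0,T))$. By (9),
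$$N:=\|\partial_tw\|+\|\Delta w\|<\infty.$$
Subtracting the first identities in (5) for $u$ and $m$ gives
$$\partial_tw=A(u)\Delta w+G, \tag{10}$$
where
$$G=-w\times\Delta m+\lambda|\nabla m|^2w+\lambda\big(2\,\partial_im\cdot\partial_iw+|\nabla w|^2\big)u.$$
We may assume $\varepsilon_0\le1$. Then (2), which we need only for $m$, yields
$$|G|\le C\varepsilon_0\Big(\frac{|w|}t+\frac{|\nabla w|}{\sqrt t}\Big)+\lambda|\nabla w|^2.$$
We estimate the three terms in turn.

- Since $w(0)=0$, Hardy's inequality in $t$ gives $\|w/t\|\le2\|\partial_tw\|\le2N$.
- Integration by parts in $x$ gives $\|\nabla w/\sqrt t\|^2\le\|w/t\|\,\|\Delta w\|\le2N^2$.
- Since $\|\nabla w(t)\|_M\le2c_0\varepsilon_0$ for a.e. $t$, Lemma 4 with $R\to\infty$ gives $\big\||\nabla w|^2\big\|\le C\varepsilon_0\|\Delta w\|\le C\varepsilon_0N$.

Thus $\|G\|\le C\varepsilon_0N$.

Now multiply (10) by $\Delta w$ and integrate. By (T) and $w(0)=0$,
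$$E(w(T))+\lambda\|\Delta w\|^2=-\int_0^T\!\!\int G\cdot\Delta w\le\|G\|\,\|\Delta w\|.$$
So $\lambda\|\Delta w\|\le\|G\|$, and then (10) gives $\|\partial_tw\|\le C\|G\|$. Altogether
$$N\le C\|G\|\le C\varepsilon_0N,$$
with $C$ depending only on $n$ and $\lambda$. For small $\varepsilon_0$ this forces $N=0$. Since $w(0)=0$ and $T$ is arbitrary, $u=m$. ∎

**Remark.** By (9), (T) and the last identity in (5), the energy inequality (3) is in fact an equality.
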